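\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\NCDT}{\mathrm{NCDT}}

\title{Counting invariants of perverse coherent systems\\ on the resolved conifold: a short proof}
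\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Nagao and Nakajima which describes the walls and the Donaldson-Thomas type invariants for perverse coherent systems on the resolved conifold. Rescaling one arrow of the quiver reduces the virtual counts to Euler numbers, without any description of the fixed points. The contribution of the DT-PT wall is then forced by those of the other walls and by MacMahon's formula.
\end{abstract}

\section*{Introduction}

This paper is concerned with counting invariants of the resolved conifold, the total space $Y$ of $\OO_{\CP^1}(-1)^{\oplus 2}$. It is one of the two small resolutions of $X=\{xy=zw\}$, the other being the flop $Y^+$. Virtual counts of ideal sheaves and of stable pairs on $Y$ give the Donaldson-Thomas (DT) and Pandharipande-Thomas (PT) invariants \cite{thomas,pt}. Cyclic modules over a noncommutative resolution of $X$ give the invariants of Szendr\H{o}i (NCDT) \cite{szendroi}. Nagao and Nakajima \cite{nn} placed all of them in one family, by counting {\it perverse coherent systems\/} which are stable for a parameter $\zeta\in\R^2$.

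Let $\ZZ_\zeta(q_0,q_1)$ be the generating function of these virtual counts, and let $\ZZ'_\zeta(q_0,q_1)$ be that of the Euler numbers of the moduli spaces. Put
\[
\Delta=\{\alpha\in\Z_{\ge0}^2 : |\alpha_0-\alpha_1|=1\},\qquad \delta=(1,1),\qquad
M(q)=\prod_{m\ge1}(1-q^m)^{-m}.
\]
We prove the main results of \cite{nn} in the following form (Theorems~\ref{thm-walls}, \ref{thm-product}):
\begin{enumerate}
\item[(a)] the walls make up exactly the lines $\zeta\cdot\alpha=0$ for $\alpha\in\Delta\cup\{\delta\}$;
\item[(b)] for every $\zeta$ off these lines,
\[
\ZZ_\zeta(q_0,-q_1)=\ZZ'_\zeta(q_0,q_1)=
\prod_{\substack{\alpha\in\Delta\\ \zeta\cdot\alpha<0}}(1+q_0^{\alpha_0}q_1^{\alpha_1})^{\alpha_0}\times
\begin{cases}1&(\zeta\cdot\delta>0),\\ M(q_0q_1)^2&(\zeta\cdot\delta<0).\end{cases}
\]
\end{enumerate}
The wall-crossing formula \cite[Theorem 3.12]{nn} and the identities between DT, PT and NCDT invariants \cite[Theorem 3.15]{nn} are Theorems~\ref{thm-wc} and \ref{thm-main} below.

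The original proof has two costly parts. The first is the passage from $\ZZ'_\zeta$ to $\ZZ_\zeta$, which takes up \cite[\S4]{nn}. There a new quiver is attached to each chamber, the torus fixed points are identified with pyramid partitions, and their tangent spaces are analyzed so that \cite{bf} applies. We use only that the potential is linear in one arrow. Rescaling this arrow trivializes the Milnor fibration at each fixed point, isolated or not, and a classical theorem of A'Campo \cite{acampo} gives the sign (Lemma~\ref{lem-sign}).

The second is the wall $\zeta\cdot\delta=0$. It is not crossed in \cite{nn}, where the closed formula beyond it rests on the topological vertex computation of \cite{bb}. We observe that the missing factor is the same in all chambers of a half-plane, and that its monomials must be compatible with stability in each of them. So it is a series in $q_0q_1$ alone, and can be read off from the Hilbert schemes of points of $Y$ (Lemma~\ref{lem-diagonal}).

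Other proofs are known. Pyramid partitions have been counted by dimer shuffling \cite{young} and by vertex operators \cite{sulkowski}; to obtain $\ZZ_\zeta$ from these counts one still needs the analysis of fixed points. The DT-PT wall has been crossed in general by means of motivic Hall algebras \cite{toda,bridgeland-hall}. Morrison, Mozgovoy, Nagao and Szendr\H{o}i \cite{mmns} prove a motivic refinement of (b). They use motivic vanishing cycles, dimensional reduction, the Harder-Narasimhan factorization and the computation of the motive of a stack of triples of matrices. The present proof works with ordinary Euler numbers throughout, and its only enumerative input is MacMahon's formula.

Several ideas are taken from earlier work, although all steps specific to the conifold are proved here, apart from Van den Bergh's derived equivalence. The Grassmannian fibrations in \S\ref{subsec-wc} are those of \cite[\S3.4]{nn}, modeled on \cite{ny}, and \S\ref{sec-sheaves} is a condensed version of \cite[\S2]{nn}. Lemma~\ref{lem-ext} is a case of the symmetry of $\Ext^1$ for quivers with potential, cf.\ \cite[Theorem 7.6]{js}. The local mechanism of Lemma~\ref{lem-sign} appears in recent work of Jiang \cite[\S5]{jiang}, who controls the monodromy by a torus action and recovers the Behrend function of $\mathrm{Hilb}^n(\C^3)$ at monomial ideals. The case of a fiberwise linear function on a vector bundle is \cite[Proposition 5.5]{jt}, where it is credited to Maulik. Lemma~\ref{lem-diagonal} is in the spirit of the uniqueness of factorizations by slope in \cite{ks}. What seems to be new is the use of Lemmas~\ref{lem-sign} and \ref{lem-diagonal} to remove the two parts above. We do not reprove the further results of \cite{nn} on moduli spaces for general $Y\to X$, on mutated quivers and on fixed points.

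In \S\ref{sec-modules} we define the invariants and reduce them to Euler numbers. The DT and PT chambers are identified in \S\ref{sec-sheaves}. Statements (a) and (b) are proved in \S\ref{sec-count}.

\section{Framed modules and their counting invariants}\label{sec-modules}

\subsection{Stability}

By an {\it $A$-module\/} we mean a pair $V=(V_0,V_1)$ of finite dimensional complex vector spaces with linear maps $a_1,a_2\colon V_0\to V_1$ and $b_1,b_2\colon V_1\to V_0$ such that
\begin{equation}\label{eq-rel}
a_1b_ja_2=a_2b_ja_1,\qquad b_1a_jb_2=b_2a_jb_1\qquad(j=1,2).
\end{equation}
Here $A$ is the corresponding path algebra with relations. The equations \eqref{eq-rel} define the critical scheme of the function
\[
f=\mathrm{tr}(a_1b_1a_2b_2-a_1b_2a_2b_1).
\]
An {\it $\tilde A$-module\/} is an $A$-module together with a linear map $V_\infty\to V_0$ from a third finite dimensional space. We take $\Hom$ and $\Ext^1$ of modules in this abelian category, and put $\ext^1=\dim\Ext^1$. The $A$-modules are the objects with $V_\infty=0$. An object with $V_\infty=\C$ is called a {\it framed module\/} and written $(V,s)$, where $s\in V_0$.

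For $\zeta\in\R^2$ put $\zeta(V)=\zeta_0\dim V_0+\zeta_1\dim V_1$.

\begin{defn}
A framed module $(V,s)$ is $\zeta$-stable if
\begin{enumerate}
\item[\textup{(A)}] $\zeta(U)<0$ for every nonzero submodule $U\subseteq V$, and
\item[\textup{(B)}] $\zeta(G)>0$ for every nonzero quotient $G$ of $V$ in which $s$ becomes zero.
\end{enumerate}
A nonzero $A$-module $V$ is $\zeta$-stable if $\zeta(V)=0$ and $\zeta(U)<0$ for every submodule $0\ne U\subsetneq V$. In both cases $\zeta$-semistability is defined by weak inequalities.
\end{defn}

For framed modules this is the stability of \cite[Definition 2.1]{nn}. Both notions are King's stability \cite{king} for a parameter $(\zeta_0,\zeta_1,\zeta_\infty)$, with $\zeta_\infty=-\zeta(V)$ in the framed case. For a fixed triple, the semistable objects and $0$ form an abelian subcategory, closed under extensions, whose simple objects are the stable ones. Thus Jordan-H\"older filtrations and Schur's lemma are available.

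We call $\zeta$ {\it generic\/} if all $\zeta$-semistable framed modules are $\zeta$-stable. For a given framed module, stability is an open condition on $\zeta$ and semistability is a closed one. Hence the stable framed modules do not change along a connected set of generic parameters.

\subsection{Moduli spaces}\label{subsec-moduli}

Fix $v=(v_0,v_1)=(\dim V_0,\dim V_1)$. Stability depends only on the signs of the numbers $\zeta\cdot u$ for integral $0\le u\le v$, so King's construction \cite{king} applies to real $\zeta$. Consider the data $(a_1,a_2,b_1,b_2,s)$ satisfying (A) and (B), but not necessarily \eqref{eq-rel}. They form a principal $\mathrm{GL}(V_0)\times\mathrm{GL}(V_1)$-bundle over a smooth quasi-projective variety $\mathfrak N_\zeta(v)$, which is empty or has dimension
\begin{equation}\label{eq-dim}
4v_0v_1+v_0-v_0^2-v_1^2\equiv v_1\pmod 2.
\end{equation}
The function $f$ descends to $\mathfrak N_\zeta(v)$. Its critical scheme is the fine moduli space $\M_\zeta(v)$ of $\zeta$-stable framed modules.

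For a constructible function $\varphi$ on a scheme $Z$ of finite type, we write $\int_Z\varphi\,d\chi=\sum_c c\,\chi(\varphi^{-1}(c))$. We use two standard properties of the Euler number $\chi$. For a morphism, $\chi$ of the source is the integral over the target of $\chi$ of the fibers. For a constructible set invariant under a torus, $\chi$ equals that of its fixed locus.

Let $\nu$ denote the Behrend function \cite{behrend}, which depends only on the scheme. With $\q^v=q_0^{v_0}q_1^{v_1}$, the generating functions of \cite[\S3.2]{nn} for a generic $\zeta$ are
\[
\ZZ_\zeta(q_0,q_1)=\sum_v\q^v\int_{\M_\zeta(v)}\nu\,d\chi,\qquad
\ZZ'_\zeta(q_0,q_1)=\sum_v\q^v\,\chi(\M_\zeta(v)).
\]

\subsection{Virtual counts and Euler numbers}

Let $g$ be a regular function on a smooth variety $N$, and let $Z$ be its critical scheme. Let $p\in Z$ satisfy $g(p)=0$. For a small coordinate ball $B$ around $p$ and a much smaller $\eta>0$, the map
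\[
g\colon B\cap\{|g|=\eta\}\to\{z\in\C : |z|=\eta\}
\]
is the Milnor fibration. We denote its fiber by $\mathrm{MF}_p$; it is empty if $g$ vanishes near $p$. We need two general results, neither of which requires $p$ to be an isolated critical point.
\begin{itemize}
\item (\cite[\S1.2]{behrend}) We have $\nu_Z(p)=(-1)^{\dim N}(1-\chi(\mathrm{MF}_p))$.
\item (\cite{acampo}) The monodromy $h$ satisfies $\sum_i(-1)^i\,\mathrm{tr}\bigl(h\mid H^i(\mathrm{MF}_p,\C)\bigr)=0$.
\end{itemize}

\begin{lem}\label{lem-sign}
Suppose that $\C^*$ acts on $N$ and that $g(tx)=t\,g(x)$. Then
\[
\int_Z\nu\,d\chi=(-1)^{\dim N}\chi(Z).
\]
\end{lem}

\begin{proof}
The scheme $Z$ and its Behrend function are invariant, so only fixed points contribute to either side. Let $p\in Z$ be fixed. Then $g(p)=0$. By averaging, choose coordinates at $p$ in which $S^1\subset\C^*$ acts linearly and unitarily, so that $B$ is invariant. The map
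\[
S^1\times\mathrm{MF}_p\to B\cap\{|g|=\eta\},\qquad(t,x)\mapsto tx
\]
trivializes the Milnor fibration. Hence $h$ is the identity, and A'Campo's theorem says that $\chi(\mathrm{MF}_p)=0$. Therefore $\nu_Z(p)=(-1)^{\dim N}$.
\end{proof}

\begin{cor}\label{cor-sign}
For every generic $\zeta$ we have $\ZZ_\zeta(q_0,-q_1)=\ZZ'_\zeta(q_0,q_1)$.
\end{cor}

\begin{proof}
The rescaling $a_1\mapsto ta_1$ preserves stability, so it acts on $\mathfrak N_\zeta(v)$. It multiplies $f$ by $t$. Apply Lemma~\ref{lem-sign} and \eqref{eq-dim}.
\end{proof}

\section{Ideal sheaves and stable pairs as framed modules}\label{sec-sheaves}

\subsection{Perverse coherent sheaves}

Let $\LL$ be the pull-back of $\OO_{\CP^1}(1)$ to $Y$. Fix $\sigma=\pm1$ and put $\PP=\OO_Y\oplus\LL^\sigma$. By \cite[\S3.2]{vdb}, $\PP$ is a tilting bundle. Its endomorphism algebra is $A$, the arrows being the homogeneous coordinates of $\CP^1$ and the two fiber coordinates. Thus
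\[
\Phi(F)=\R\Hom(\PP,F)=\bigl(\R\Gamma(F),\ \R\Gamma(F\otimes\LL^{-\sigma})\bigr)
\]
is an equivalence between the bounded derived categories of coherent sheaves on $Y$ and of finitely generated modules over $A$. It is $\C[X]$-linear, so compact support corresponds to finite dimensional cohomology. The flop $Y^+$ is isomorphic to $Y$ as an abstract variety, and the cases $\sigma=1$ and $\sigma=-1$ are the equivalences used in \cite{nn} for $Y$ and for $Y^+$.

Let $\Per$ be the abelian category of complexes which $\Phi$ sends to finite dimensional modules. We identify it with the category of $A$-modules. A framed module is then a perverse coherent system $s\colon\OO_Y\to F$ with $F\in\Per$. Define $n(F)$ and $d(F)$ by $\chi(F\otimes\LL^k)=n(F)+k\,d(F)$. The dimension vector of $F\in\Per$ is $(n(F),\,n(F)-\sigma d(F))$. A nonzero sheaf with compact support is either $0$-dimensional, or $1$-dimensional with $d>0$.

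\begin{lem}\label{lem-per}
\begin{enumerate}
\item The category $\Per$ contains every compactly supported sheaf which has a section with cokernel of finite length. A quotient sheaf of a sheaf in $\Per$ lies in $\Per$.
\item If $F\in\Per$ is not a sheaf, it has a subobject with $d<0$.
\item If $F\in\Per$ is a sheaf, so are its subobjects in $\Per$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $Y$ is affine over $\CP^1$, coherent sheaves on $Y$ have no $H^j$ for $j\ge2$. So a compactly supported sheaf $F$ lies in $\Per$ if and only if $H^1(F\otimes\PP^\vee)=0$. This vanishing passes to quotients and extensions, and it holds for $\OO_Y$ and for sheaves of finite length. This gives (1).

For the same reason, the spectral sequence from $H^j(\HH^i(F)\otimes\PP^\vee)$ to the cohomology of $\Phi(F)$ degenerates. Hence for $F\in\Per$ each $\HH^i(F)[-i]$ lies in $\Per$, and it vanishes unless $i=0,-1$. Thus $\HH^{-1}(F)[1]$ is a subobject of $F$. The sheaf $\HH^{-1}(F)$ has no sections, so it is zero or $1$-dimensional. This gives (2), and (3) follows from the long exact sequence of cohomology sheaves.
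\end{proof}

\subsection{The DT and PT chambers}

Consider pairs $s\colon\OO_Y\to F$, where $F$ is a compactly supported sheaf with $n(F)=n$ and $d(F)=d$. Let $I_n(Y,d)$ be the Hilbert scheme, which parameterizes the pairs with $s$ surjective. Let $P_n(Y,d)$ be the moduli scheme of stable pairs \cite{pt}: here $F$ has no nonzero subsheaf of finite length, and the cokernel of $s$ has finite length.

\begin{prop}\label{prop-dtpt}
Let $v=(n,n-\sigma d)$, and take $\varepsilon>0$ with $\varepsilon n<1$. There are isomorphisms of schemes
\[
I_n(Y,d)\simeq\M_{(-\sigma-\varepsilon,\,\sigma)}(v),\qquad
P_n(Y,d)\simeq\M_{(-\sigma+\varepsilon,\,\sigma)}(v).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem-per}(1), the pairs on the left are framed modules. So let $(F,s)$ be any framed module of dimension vector $v$. For a nonzero subquotient $U$ of $F$ in $\Per$ we have $\zeta(U)=-d(U)\mp\varepsilon n(U)$, with the upper sign in the DT case. Since $0\le n(U)\le n$, this number is nonzero, and it has the sign of $-d(U)$ when $d(U)\ne0$.

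Call an object of $\Per$ {\it admissible\/} if it is a sheaf and, in the PT case, has no nonzero subsheaf of finite length. For $U$ as above we have:
\begin{enumerate}
\item[(i)] {\it If $U$ embeds in an admissible object, then $\zeta(U)<0$.} Indeed, $U$ is a sheaf by Lemma~\ref{lem-per}(3), and it can have finite length only in the DT case.
\item[(ii)] {\it If $U$ satisfies \textup{(A)}, then it is admissible.} Indeed, $U$ is a sheaf by Lemma~\ref{lem-per}(2). A nonzero subsheaf of finite length is a subobject by Lemma~\ref{lem-per}(1), and it violates (A) in the PT case.
\end{enumerate}
Thus $F$ satisfies (A) if and only if it is admissible. Assume that it is. Let $T$ be the cokernel sheaf of $s$, divided in the PT case by its largest subsheaf of finite length. We must show that (B) is equivalent to $T=0$.

The sheaf $T$ is admissible. If $T\ne0$, the image of $F\to T$ in $\Per$ violates (B), by (i). Conversely, let $G$ be a quotient violating (B) of minimal dimension. For $0\ne U\subseteq G$ minimality gives $\zeta(G/U)\ge0$, so $\zeta(U)\le\zeta(G)<0$. By (ii), $G$ is admissible. Hence the nonzero map $F\to G$ factors through $T$, and $T\ne0$.

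It remains to compare families over an affine scheme $S$ of finite type. The equivalence of \cite{vdb} applies to $Y\times S$ and $A\otimes\C[S]$, and commutes with derived base change. Support proper over $S$ corresponds to cohomology finite over $\C[S]$. On either side, a complex is an $S$-flat object in degree $0$ if and only if its derived restrictions over all points of $S$ lie in degree $0$ (\cite[Lemma 4.3]{bridgeland-fm}). So $\Phi$ identifies the moduli functors.
\end{proof}

\section{Computation of the generating functions}\label{sec-count}

\subsection{The walls}

\begin{lem}\label{lem-stable}
Let $\zeta\ne0$.
\begin{enumerate}
\item Let $C$ be a $\zeta$-stable $A$-module whose dimension vector $\alpha$ is not a multiple of $\delta$. Then $\alpha\in\Delta$ and $\Ext^1(C,C)=0$, and every $\zeta$-stable $A$-module is isomorphic to $C$.
\item If $\alpha\in\Delta\cup\{\delta\}$ and $\zeta\cdot\alpha=0$, there is a $\zeta$-stable $A$-module of dimension vector $\alpha$.
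\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha_0\alpha_1=0$, stable means $1$-dimensional and both claims are clear. Otherwise $\zeta_0\zeta_1<0$. The relations are symmetric in the two vertices, so we may assume $\zeta_0>0$.

(1) Let $\beta\colon C_1\to C_0$ be a linear map such that $(\beta a_i,a_i\beta)$ is an endomorphism of $C$ for $i=1,2$. We claim that $\beta=0$. Since $\alpha_0\ne\alpha_1$, these endomorphisms are not invertible, so they vanish by Schur's lemma. Then $(\mathrm{im}\,\beta,0)$ is a submodule, and it is zero because $\zeta_0>0$.

By \eqref{eq-rel} the claim applies to $\beta=b_j$. So $b_1=b_2=0$ on $C$. In a self-extension of $C$, the arrow $b_j$ is therefore given by a map $\beta\colon C_1\to C_0$ with $a_1\beta a_2=a_2\beta a_1$, and the claim applies again. Thus $C$ and its self-extensions are representations of the Kronecker quiver with arrows $a_1,a_2$. Hence $\ext^1(C,C)$ is the codimension of the orbit of $(a_1,a_2)$ in $\Hom_\C(C_0,C_1)^{2}$, namely
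\[
2\alpha_0\alpha_1-(\alpha_0^2+\alpha_1^2-1)=1-(\alpha_0-\alpha_1)^2.
\]
It follows that $\alpha\in\Delta$, that $\Ext^1(C,C)=0$, and that the orbit is open. Uniqueness holds because at most one element of $\Delta$ is orthogonal to $\zeta$, and there is at most one open orbit.

(2) For $\alpha=\delta$ take the simple module with all four maps equal to $1$. For $\alpha=(m,m+1)$ we may assume $\zeta=(m+1,-m)$. Let $C_0$, $C_1$ be the spaces of forms in $x_1,x_2$ of degrees $m-1$, $m$, and put $a_i=x_i$, $b_j=0$. Let $0\ne U\subsetneq C$ have dimension vector $u$; then $u_0<m$. If $u_0=0$, then $\zeta(U)<0$. Otherwise $x_1U_0\ne x_2U_0$, as one sees from the degrees in $x_1$. So $u_1\ge u_0+1$ and $\zeta(U)\le u_0-m<0$. For $\alpha=(m+1,m)$ take $(C_1^*,C_0^*)$ with the transposed maps. Its submodules are the $(U_1^\perp,U_0^\perp)$, and on them the parameter $(m,-m-1)$ takes the same values $(m+1)u_0-mu_1$.
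\end{proof}

\begin{thm}\label{thm-walls}
A parameter $\zeta$ is generic if and only if $\zeta\cdot\alpha\ne0$ for all $\alpha\in\Delta\cup\{\delta\}$.
\end{thm}

\begin{proof}
A strictly semistable framed module has a Jordan-H\"older factor which is a $\zeta$-stable $A$-module. Conversely, a $\zeta$-stable $A$-module $C$ gives the strictly semistable framed module $(C,0)$. For $\zeta=0$ any simple module is stable. For $\zeta\ne0$ apply Lemma~\ref{lem-stable}.
\end{proof}

\subsection{Crossing the wall of an element of $\Delta$}\label{subsec-wc}

\begin{lem}\label{lem-ext}
Let $R=(V,s)$ be a framed module and $C$ an $A$-module such that $\Hom(R,C)=\Hom(C,R)=0$. Then
\[
\ext^1(R,C)-\ext^1(C,R)=\dim C_0.
\]
\end{lem}

\begin{proof}
Let $v$, $\alpha$ be the dimension vectors of $V$, $C$. Write a quadruple $(a_1,a_2,b_1,b_2)$ on the spaces $V_i\oplus C_i$ as $\rho+\xi_++\xi_-$, where $\rho$ is block diagonal, $\xi_+$ maps $V$ to $C$, and $\xi_-$ maps $C$ to $V$. Each term of a trace contains $\xi_+$ and $\xi_-$ equally often, so
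\[
f(\rho+\xi_++\xi_-)=f(\rho)+\langle\xi_+,\xi_-\rangle_\rho+(\text{terms of bidegree }(2,2))
\]
for a bilinear form $\langle\ ,\ \rangle_\rho$. Let $\rho$ be the module $V\oplus C$. Then $\rho+\xi_+$ is a critical point of $f$, that is, an $A$-module, if and only if $\xi_+$ lies in the left kernel of the form. Likewise $\rho+\xi_-$ is an $A$-module if and only if $\xi_-$ lies in the right kernel. Both $\xi_+$ and $\xi_-$ range over spaces of dimension $2(v_0\alpha_1+v_1\alpha_0)$, so the two kernels have the same dimension $k$.

An extension $0\to C\to E\to R\to0$ with a linear splitting is given by such a $\xi_+$ and by the component of the framing vector in $C_0$. An extension $0\to R\to E\to C\to0$ with a linear splitting is given by $\xi_-$ alone. In each case the changes of splitting form a vector space of dimension $v\cdot\alpha$. It acts by translations, and freely because the $\Hom$ spaces vanish. Hence $\ext^1(R,C)=k+\alpha_0-v\cdot\alpha$ and $\ext^1(C,R)=k-v\cdot\alpha$.
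\end{proof}

Let $\alpha\in\Delta$, and let $\zeta^\circ\ne0$ be orthogonal to $\alpha$. Away from the origin, the lines of Theorem~\ref{thm-walls} accumulate only at $\zeta\cdot\delta=0$. So for small $\varepsilon>0$ the parameters $\zeta^\pm=\zeta^\circ\pm(\varepsilon,\varepsilon)$ lie in the two chambers adjacent to $\zeta^\circ$.

\begin{thm}\label{thm-wc}
We have $\ZZ'_{\zeta^-}=(1+\q^\alpha)^{\alpha_0}\,\ZZ'_{\zeta^+}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-stable} there is a unique $\zeta^\circ$-stable $A$-module $C$. Its dimension vector is $\alpha$, and every $\zeta^\circ$-semistable $A$-module is a direct sum of copies of $C$. In a $\zeta^\circ$-semistable framed module, the submodules and quotients giving equality in (A) and (B) are $\zeta^\circ$-semistable $A$-modules, hence such sums. For each dimension vector we may take $\varepsilon$ so small that all strict inequalities are unaffected. Since $\zeta^+(C)>0>\zeta^-(C)$, we get for a framed module $E$
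\begin{align*}
E\text{ is $\zeta^+$-stable}&\iff E\text{ is $\zeta^\circ$-semistable and }\Hom(C,E)=0,\\
E\text{ is $\zeta^-$-stable}&\iff E\text{ is $\zeta^\circ$-semistable and }\Hom(E,C)=0.
\end{align*}

Let $E$ be $\zeta^+$-stable. In the category of $\zeta^\circ$-semistable objects, its Jordan-H\"older factors are one stable framed module $R$ and copies of $C$. As $\Hom(C,E)=0$, its socle is $R$. So there is a canonical exact sequence
\[
0\to R\to E\to W\otimes C\to0
\]
with $W$ a vector space. Conversely, the middle term of any such sequence is $\zeta^\circ$-semistable, and $\Hom(C,E)$ is the kernel of the classifying map $W\to\Ext^1(C,R)$. Since $R$ and $C$ have only scalar endomorphisms, the isomorphism classes of $\zeta^+$-stable $E$ with socle $R$ correspond to the subspaces of $\Ext^1(C,R)$.

The resulting map $\M_{\zeta^+}(w)\to\coprod_k\M_{\zeta^\circ}(w-k\alpha)$, $E\mapsto R$, has a closed graph, defined by $\Hom(R,E)\ne0$. The universal extension gives a bijective morphism from the Grassmannian $\mathrm{Gr}(k,\Ext^1(C,R))$ to the fiber over $R$. Since $\chi(\mathrm{Gr}(k,\C^e))=\binom ek$, we obtain
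\[
\ZZ'_{\zeta^+}=\sum_v\q^v\int_{R\in\M_{\zeta^\circ}(v)}(1+\q^\alpha)^{\ext^1(C,R)}\,d\chi.
\]
The same argument with the top of $E$ in place of the socle, and with sequences $0\to W\otimes C\to E\to R\to0$, gives
\[
\ZZ'_{\zeta^-}=\sum_v\q^v\int_{R\in\M_{\zeta^\circ}(v)}(1+\q^\alpha)^{\ext^1(R,C)}\,d\chi.
\]
The objects $R$ and $C$ are stable and not isomorphic, so Lemma~\ref{lem-ext} applies: the two exponents differ by $\alpha_0$.
\end{proof}

\subsection{The product formula}

For a generic $\zeta$ put
\[
\Pi_\zeta=\prod_{\alpha\in\Delta,\ \zeta\cdot\alpha<0}(1+\q^\alpha)^{\alpha_0}\in\Z[[q_0,q_1]].
\]
Two generic parameters in the same open half-plane $\pm\,\zeta\cdot\delta>0$ are joined by a segment which crosses finitely many walls, one at a time. By Theorem~\ref{thm-wc} there are therefore two power series $H_+$ and $H_-$, independent of $\zeta$, such that
\begin{equation}\label{eq-H}
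\ZZ'_\zeta=H_\pm\,\Pi_\zeta\qquad\text{for all generic $\zeta$ with }\pm\zeta\cdot\delta>0.
\end{equation}

\begin{lem}\label{lem-diagonal}
We have $H_+=1$ and $H_-=M(q_0q_1)^2$.
\end{lem}

\begin{proof}
Fix a generic $\zeta$. The power series of the form $1+\sum_{\zeta\cdot v<0}c_v\q^v$ form a multiplicative group. It contains $\Pi_\zeta$, and it contains $\ZZ'_\zeta$ by (A) with $U=V$. So every nonconstant monomial $\q^v$ of $H_\pm$ satisfies $\zeta\cdot v<0$ for {\it all\/} generic $\zeta$ in the corresponding half-plane. For $H_+$, the choice $\zeta=(1,1)$ shows that there is no such monomial. For $H_-$, letting $\zeta$ tend to $(1,-1)$ and to $(-1,1)$ gives $v_0=v_1$. Thus $H_-=\sum_nh_n(q_0q_1)^n$.

To find $h_n$, take $\zeta=(-1-\varepsilon,1)$ with $\varepsilon>0$ irrational and $\varepsilon n<1$. An element $\alpha\in\Delta$ with $\alpha_0\le n$ and $\zeta\cdot\alpha<0$ has $\alpha_0>\alpha_1$. Hence the coefficient of $(q_0q_1)^n$ in $H_-\Pi_\zeta$ is $h_n$. By \eqref{eq-H} and Proposition~\ref{prop-dtpt} we get $h_n=\chi(I_n(Y,0))$, the Euler number of the Hilbert scheme of $n$ points of $Y$.

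The toric variety $Y$ has two fixed points, each in a chart $\C^3$. So the torus fixed points of the Hilbert scheme are the pairs of monomial ideals, or plane partitions, of total size $n$. By MacMahon's formula \cite[Corollary 7.20.3]{stanley}, the generating function of plane partitions is $M(q)$.
\end{proof}

Corollary~\ref{cor-sign}, \eqref{eq-H} and Lemma~\ref{lem-diagonal} together give the invariants in all chambers.

\begin{thm}\label{thm-product}
For every generic $\zeta$ we have
\[
\ZZ_\zeta(q_0,-q_1)=\ZZ'_\zeta(q_0,q_1)=
\begin{cases}\Pi_\zeta&(\zeta_0+\zeta_1>0),\\ M(q_0q_1)^2\,\Pi_\zeta&(\zeta_0+\zeta_1<0).\end{cases}
\]
\end{thm}

\subsection{DT, PT and NCDT invariants}

Define
\[
\ZZ_\DT(Y;q,t)=\sum_{n,d}q^nt^d\int_{I_n(Y,d)}\nu\,d\chi,\qquad
\ZZ_\PT(Y;q,t)=\sum_{n,d}q^nt^d\int_{P_n(Y,d)}\nu\,d\chi,
\]
and similarly for $Y^+$, where $d$ is the multiple of the exceptional curve of $Y^+$. For $\zeta=(-1,-1)$, a framed module $(V,s)$ is stable exactly when $s$ generates $V$. So $\ZZ_\NCDT:=\ZZ_{(-1,-1)}$ is the generating function of \cite{szendroi}.

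\begin{thm}\label{thm-main}
We have
\begin{align*}
\ZZ_\PT(Y;q_0q_1,q_1^{-1})&=\prod_{m\ge1}\bigl(1+q_0^m(-q_1)^{m-1}\bigr)^m,\\
\ZZ_\PT(Y^+;q_0q_1,q_1)&=\prod_{m\ge1}\bigl(1+q_0^m(-q_1)^{m+1}\bigr)^m,\\
\ZZ_\NCDT(q_0,q_1)&=\ZZ_\DT(Y;q_0q_1,q_1^{-1})\prod_{m\ge1}\bigl(1+q_0^m(-q_1)^{m+1}\bigr)^m\\
&=\ZZ_\DT(Y^+;q_0q_1,q_1)\prod_{m\ge1}\bigl(1+q_0^m(-q_1)^{m-1}\bigr)^m.
\end{align*}
Moreover $\ZZ_\DT(Y;q,t)=M(-q)^2\,\ZZ_\PT(Y;q,t)$, and likewise for $Y^+$.
\end{thm}

\begin{proof}
Put $\Theta_\sigma=\prod_{m\ge1}(1+q_0^m(-q_1)^{m-\sigma})^m$, with $\sigma=1$ for $Y$ and $\sigma=-1$ for $Y^+$. Substitute $q=q_0q_1$ and $t=q_1^{-\sigma}$, so that $q^nt^d=\q^{(n,n-\sigma d)}$. Fix $n$, and take an irrational $\varepsilon>0$ with $\varepsilon n<1$. By Proposition~\ref{prop-dtpt}, the series $\ZZ_\DT$ and $\ZZ_\PT$ agree modulo $q_0^{n+1}$ with $\ZZ_\zeta$ for $\zeta=(-\sigma\mp\varepsilon,\sigma)$. For these parameters $\zeta\cdot\delta=\mp\varepsilon$. An element $\alpha\in\Delta$ with $\alpha_0\le n$ satisfies $\zeta\cdot\alpha<0$ exactly when $\alpha_1=\alpha_0-\sigma$. As $n$ is arbitrary, Theorem~\ref{thm-product} gives
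\[
\ZZ_\PT=\Theta_\sigma,\qquad\ZZ_\DT=M(-q_0q_1)^2\,\Theta_\sigma.
\]
It also gives $\ZZ_\NCDT=M(-q_0q_1)^2\,\Theta_1\Theta_{-1}$. All the identities follow.
\end{proof}

\begin{rem}
\begin{enumerate}
\item In \cite[Theorem 3.15]{nn} the series of $Y^+$ are written with $t=q_1^{-1}$. This corresponds to measuring $d$ by the image of the exceptional curve of $Y$ under $H_2(Y)\simeq H_2(Y^+)$, which is minus the class used here.
\item The closed forms of $\ZZ_\DT$ and $\ZZ_\NCDT$ just obtained are the formulas of Behrend-Bryan \cite{bb} and Young \cite{young}. Neither was used in the proof.
\item Lemma~\ref{lem-sign} determines the Behrend function only at fixed points. Under its hypotheses the function need not be constant, as $\mathrm{Hilb}^n(\C^3)$ shows \cite{jks}.
\end{enumerate}
\end{rem}

\end{document}
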